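\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amstext,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Lelong numbers and effective cycles on blow-ups]{Lelong numbers at finite sets and effective cycles on blow-ups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $A\subset\PP^n$ consist of at most $2n-p+1$ points in linearly general position. We show that the Lelong numbers on $A$ of a unit mass positive closed current of bidimension $(p,p)$ add up to at most $p+1$. Hence the cone of effective $p$-cycles on the blow-up of $\PP^n$ along $A$ is generated by linear cycles. This answers a question of Coskun, Lesieutre and Ottem, and we also answer their companion question about scrolls. For very general points and fixed $p$, we show that linear generation persists for a number of points which is exponential in $n$.
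\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<p<n$ and a finite subset $A=\{a_1,\dots,a_r\}$ of the complex projective space $\PP^n$. For a positive closed current $T$ of bidimension $(p,p)$ on $\PP^n$, we write $\nu(T,z)$ for its Lelong number at $z$ and $\|T\|=\int T\wedge\omega^p$ for its mass, where $\omega$ is the Fubini-Study form. If $T=[V]$ is the current of integration along an effective $p$-cycle, these numbers are the multiplicity $\mult_zV$ and the degree $\deg V$. We are concerned with the inequality
\begin{equation}\label{e:main}
\sum_{a\in A}\nu(T,a)\leq(p+1)\,\|T\|\,.
\end{equation}
A $p$-plane through $p+1$ points of $A$ shows that the constant cannot be lowered.

Let $X_A$ be the blow-up of $\PP^n$ along $A$, and let $\Eff_p(X_A)$ be the closed cone spanned by the classes of its $p$-dimensional subvarieties. This cone is called {\em linearly generated} if it is spanned by the proper transforms of $p$-planes and by the $p$-planes in the exceptional divisors. When no $p$-plane contains $p+2$ points of $A$, linear generation is equivalent to the validity of \eqref{e:main} for all effective $p$-cycles (see Lemma \ref{L:cone}).

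Coskun, Lesieutre and Ottem \cite[Theorem 3.1]{CLO} proved linear generation for $r\leq\max\{n+2,\,n+n/p\}$ points in linearly general position, which means that any $n+1$ or fewer of the points are linearly independent. They showed that it can fail for $r=2n-p+2$, and they asked whether it always holds for $r\leq2n-p+1$ \cite[Question 3.1]{CLO}. They also asked whether, for $r=2n-p+1$, every $p$-cycle on $X_A$ has finite intersection with the proper transform of some scroll of codimension $p$ and degree $p+1$ through $A$ \cite[Question 3.2]{CLO}. They answered the first question for curves, for divisors, for surfaces in $\PP^4$, and for very general points. Later work on cones of cycles has dealt with other centers and other ambient spaces \cite{K,PP,GoL,BU}. To our knowledge the two questions have remained open.

We show that both have an affirmative answer, under a weaker assumption on $A$. Call $A$ {\em $p$-admissible} if
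$$|A\cap L|\leq\max\{l+1,\,2l-p+1\}$$
for every linear subspace $L\subset\PP^n$, where $l=\dim L$. Any set of at most $2n-p+1$ points in linearly general position is $p$-admissible.

\begin{Theorem}\label{T:mt1} If $A\subset\PP^n$ is $p$-admissible, $0<p<n$, then \eqref{e:main} holds for every positive closed current $T$ of bidimension $(p,p)$ on $\PP^n$.
\end{Theorem}

For cycles on the blow-up we obtain the following.

\begin{Theorem}\label{T:mt2} Let $A\subset\PP^n$ be $p$-admissible, $0<p<n$. Then:

(i) The cone $\Eff_p(X_A)$ is linearly generated.

(ii) If $|A|=2n-p+1$ and $Z$ is an effective $p$-cycle on $X_A$, there is a rational normal scroll $S\supset A$ of dimension $n-p$ and degree $p+1$, smooth at the points of $A$, whose proper transform meets the support of $Z$ in a finite set.
\end{Theorem}

The proofs of Theorems \ref{T:mt1} and \ref{T:mt2} occupy Section \ref{S:adm}. There we also check that the bounds defining admissibility are optimal, and we bound the generic Lelong number of $T$ along a variety in terms of its linear span (Proposition \ref{P:span}).

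Our proof resembles an argument of Coman and Truong \cite[Lemma 2.2]{CT}. To bound the Lelong numbers of a current of bidegree $(1,1)$ at $n+2$ points, they intersect it with a rational normal curve through these points, and they use the remaining freedom of the curve to move it off the singularities of the current. They reach other bidimensions by passing to bidegree $(1,1)$ on a $(p+1)$-plane, using \cite{Me98}. We keep the current as it is and let the test variety have codimension $p$. We construct a family of scrolls through $A$, which are rational normal curves when $p=n-1$, and we prove that it is submersive over $X_A$, exceptional divisors included. An average of these scrolls is then a smooth positive form, against which every current can be tested. The use of scrolls was proposed in \cite{CLO}; the new point is the submersivity. Families of this kind define basepoint free classes in the sense of \cite{FL}. The numbers $2l-p+1$ also govern the syzygies of finite sets \cite{GL88,G99}, but we do not use those results.

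For very general points much more is true. Let $\rho(n,p)$ be the largest $r$ such that $\Eff_p(X_A)$ is linearly generated for a very general set $A$ of $r$ points. It was shown in \cite[Section 4]{CLO} that $\rho(n,1)=2^n$ and that
$$2n-p+1\leq\rho(n,p)\leq p-1+2^{n-p+1}\,.$$
We prove that the growth is exponential for every fixed $p$, with a base smaller than $2$ as soon as $p\geq2$.

\begin{Theorem}\label{T:mt3} If $0<p<n$ then
$$p-1+2\left(1+\frac1p\right)^{n-p}\leq\rho(n,p)\leq(p+1)^{n/p}\,.$$
\end{Theorem}

The two bounds agree when $p=1$. For $p\geq2$ we do not determine the exact rate of growth. Theorem \ref{T:mt3} is proved in Section \ref{S:vg}. The lower bound relies on two devices that also appear in \cite[Lemma 2.2 and Proposition 2.4]{CT}: restriction to hyperplanes containing many of the points, and degeneration of the points combined with the semicontinuity of multiplicities. We end that section with a consequence for the finite generation of $\Eff_p(X_A)$.

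\section{Proofs of Theorems \ref{T:mt1} and \ref{T:mt2}}\label{S:adm}

\subsection{Proof of Theorem \ref{T:mt1}}\label{SS:scroll}
A $p$-admissible set $A$ has at most $2n-p+1$ points. If it has fewer, choose a point $b$ outside all the proper subspaces spanned by subsets of $A$. If $L\ni b$ has dimension $l<n$, then $A\cap L$ spans a subspace of dimension at most $l-1$, so $L$ contains at most $\max\{l,\,2l-p-1\}+1$ points of $A\cup\{b\}$. Hence $A\cup\{b\}$ is $p$-admissible. It is therefore enough to prove Theorem \ref{T:mt1} when
$$r=|A|=2n-p+1\,,$$
which we assume throughout this subsection. We set $q=n-p$ and $X=X_A$, and we denote by $E_j\subset X$ the exceptional divisor over $a_j$. Admissibility has two immediate consequences.

\smallskip

(A1) A linearly dependent subset of $A$ spans a subspace of dimension $l\geq p+1$. Such a subspace contains at most $2l-p+1$ points of $A$.

(A2) A hyperplane contains at most $r-2$ points of $A$.

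\smallskip

Choose vectors $v_j\in\CC^{n+1}$ representing the points $a_j$. For $t=(t_1,\dots,t_r)\in\CC^r$ put
$$w_j(t)=(v_j,t_jv_j)\in\CC^{n+1}\oplus\CC^{n+1}=\CC^{2n+2}\,,$$
and let $\Lambda_t$ be the span of $w_1(t),\dots,w_r(t)$. The annihilator of $\Lambda_t$ consists of the functionals $(x,y)\mapsto g(x)-f(y)$, where the pair of linear forms $(f,g)$ belongs to
$$W_t=\{(f,g):\,g(v_j)=t_jf(v_j)\ \text{ for }1\leq j\leq r\}\,.$$

\begin{Lemma}\label{L:gen} There is a nonempty Zariski open set $\Omega\subset\CC^r$ such that every $t\in\Omega$ has distinct coordinates and satisfies:

(i) For each $k$, the vectors $w_1(t),\dots,w_r(t),(0,v_k)$ are linearly independent.

(ii) If the points $a_j$, $j\in J$, are linearly dependent, then $\Lambda_t$ and the vectors $(0,v_j)$, $j\in J$, span $\CC^{2n+2}$.
\end{Lemma}

\begin{proof} We show that each condition fails only on a finite union of proper subvarieties of $\CC^r$.

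$(i)$ If $(i)$ fails for $t$ and $k$, there is $c\in\CC^r\setminus\{0\}$ with
$$\sum c_jv_j=0\,,\qquad\sum c_jt_jv_j\in\CC v_k\,.$$
Let $J=\{j:c_j\neq0\}$ and let $l$ be the dimension of the span of the points $a_j$, $j\in J$. By (A1), $|J|\leq2l-p+1\leq 2l$. The vector spaces
$$K=\Big\{c\in\CC^J:\sum c_jv_j=0\Big\}\,,\qquad K'=\Big\{c'\in\CC^J:\sum c'_jv_j\in\CC v_k\Big\}$$
satisfy $\dim K=|J|-l-1$ and $\dim K'\leq|J|-l$. The point $(t_j)_{j\in J}$ is a value of the rational map $[c:c']\mapsto(c'_j/c_j)_{j\in J}$ on $\PP(K\oplus K')$. This projective space has dimension at most $2|J|-2l-2<|J|$. So $t$ lies in a proper subvariety which depends only on $J$ and $k$.

$(ii)$ If $(ii)$ fails for $t$ and $J$, there is a nonzero pair $(f,g)\in W_t$ with $f(v_j)=0$ for $j\in J$. Let $M$ be the span of all the points $a_j$ with $f(v_j)=0$, and let $m=\dim M$. Both $f$ and $g$ vanish on $M$, so $m<n$. By (A1), $m\geq p+1$ and at least $r-(2m-p+1)=2(n-m)$ points of $A$ lie outside $M$. For each of them $t_j=g(v_j)/f(v_j)$. The nonzero pairs of linear forms vanishing on $M$, taken up to a common scalar, form a projective space of dimension $2(n-m)-1$. So $t$ lies in a proper subvariety which depends only on $M$.
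\end{proof}

For $t\in\Omega$ the space $W_t$ has dimension $2n+2-r=p+1$. With $\tau=[\tau_0:\tau_1]\in\PP^1$, we define
$$\mathcal Y=\{(t,[x],\tau)\in\Omega\times\PP^n\times\PP^1:\,(\tau_0x,\tau_1x)\in\Lambda_t\}\,.$$
Let $Y_t\subset\PP^n\times\PP^1$ be the fiber of $\mathcal Y$ over $t$, let $F:\mathcal Y\to\PP^n$ be the projection, and set $S_t=F(Y_t)$.

\begin{Lemma}\label{L:scroll} The set $\mathcal Y$ is a $\PP^{q-1}$-bundle over $\Omega\times\PP^1$. For $t\in\Omega$ we have:

(i) $S_t$ is a rational normal scroll of dimension $q$ and degree $p+1$, and $F:Y_t\to S_t$ is birational.

(ii) The only point of $Y_t$ over $a_k$ is $(a_k,[1:t_k])$, and $F\vert_{Y_t}$ is an immersion there. In particular $S_t$ contains $A$ and is smooth at the points of $A$.
\end{Lemma}

\begin{proof} The fiber of $\mathcal Y$ over $(t,\tau)$ is the common zero set of the forms $\tau_0g-\tau_1f$ with $(f,g)\in W_t$. Suppose that one such form vanishes identically. Then $(\tau_0t_j-\tau_1)f(v_j)=0$ for all $j$. Since the $t_j$ are distinct, $f$ vanishes at $r-1$ or more points of $A$. By (A2), $f=0$, and then $g=0$. So each fiber is cut out by $p+1$ independent linear forms, which depend holomorphically on $(t,\tau)$. This proves the first assertion.

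$(i)$ We have just seen that $Y_t$ is an irreducible transverse intersection of $p+1$ divisors of type $(1,1)$ in $\PP^n\times\PP^1$. Hence $F_\star[Y_t]$ has degree $p+1$, and in particular $F\vert_{Y_t}$ is generically finite. Its nonempty fibers are linear subspaces of $\PP^1$, so it is birational onto $S_t$. If $(f_i,g_i)$, $0\leq i\leq p$, is a basis of $W_t$, then $S_t$ is the locus where the $2\times(p+1)$ matrix with rows $(f_i)$ and $(g_i)$ has rank at most one. Every nontrivial combination of the two rows has independent entries, so $S_t$ is a rational normal scroll (see \cite{EH87} or \cite[Lecture 9]{H}).

$(ii)$ We have $(v_k,t_kv_k)\in\Lambda_t$, while $(0,v_k)\notin\Lambda_t$ by Lemma \ref{L:gen} $(i)$. Thus the line $\{a_k\}\times\PP^1$ meets $Y_t$ only at $(a_k,[1:t_k])$, and it is not tangent to $Y_t$ there.
\end{proof}

Let $\Sigma_k=\{(t,a_k,[1:t_k]):\,t\in\Omega\}$, a section of $\mathcal Y\to\Omega$. By Lemma \ref{L:scroll} $(ii)$, $F^{-1}(a_k)=\Sigma_k$ and $dF$ is injective on the normal spaces of $\Sigma_k$. So the ideal of $a_k$ pulls back to the ideal of $\Sigma_k$. Let $\widetilde{\mathcal Y}$ be the blow-up of $\mathcal Y$ along the disjoint sections $\Sigma_k$, with exceptional divisors $D_k$. Then $F$ lifts to a morphism
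$$\widetilde F:\widetilde{\mathcal Y}\longrightarrow X\,,\qquad\widetilde F^\star E_k=D_k\,.$$
The projection $\pi:\widetilde{\mathcal Y}\to\Omega$ is a proper submersion, and $\widetilde F$ maps $\pi^{-1}(t)$ birationally onto the proper transform $\widetilde S_t$ of $S_t$. The following is the main step of the proof.

\begin{Proposition}\label{P:sub} The map $\widetilde F$ is a submersion at every point of $\widetilde{\mathcal Y}$.
\end{Proposition}

\begin{proof} We distinguish two cases. In both we use that the derivative of $w_j(t)$ in the direction $\dot t\in\CC^r$ is $\dot t_j\,(0,v_j)$.

\smallskip

Case 1: The point $(t,[x],\tau)\in\mathcal Y$ lies on none of the sections $\Sigma_k$. Write
$$(\tau_0x,\tau_1x)=\sum_{j\in J}c_jw_j(t)\,,\qquad c_j\neq0\ \text{ for }j\in J\,.$$
Eliminating $x$ gives $\sum_{j\in J}c_j(\tau_0t_j-\tau_1)v_j=0$. If all the coefficients in this relation were zero, we would have $J=\{k\}$ and $\tau=[1:t_k]$ for some $k$, and our point would lie on $\Sigma_k$. So the points $a_j$, $j\in J$, are linearly dependent. Given $\dot x\in\CC^{n+1}$, Lemma \ref{L:gen} $(ii)$ provides numbers $\dot t_j$, $j\in J$, such that
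$$(\tau_0\dot x,\tau_1\dot x)-\sum_{j\in J}c_j\dot t_j\,(0,v_j)\in\Lambda_t\,.$$
Put $\dot t_j=0$ for $j\notin J$. The last relation is the linearization, at fixed $\tau$, of the $p+1$ independent equations of $\mathcal Y$. Hence $(\dot t,\dot x,0)$ is tangent to $\mathcal Y$, and $dF$ is onto.

\smallskip

Case 2: The point lies on $D_k$. Since $\widetilde F^\star E_k=D_k$, the image of $d\widetilde F$ is not tangent to $E_k$. It is therefore enough to show that $\widetilde F:D_k\to E_k$ is a submersion. Here $E_k=\PP(\CC^{n+1}/\CC v_k)$, and $D_k$ is the set of pairs formed by $t\in\Omega$ and a direction tangent to $S_t$ at $a_k$. Differentiating the equations of $Y_t$ at $(a_k,[1:t_k])$, we see that $\xi\in\CC^{n+1}$ represents a vector tangent to $S_t$ at $a_k$ if and only if
\begin{equation}\label{e:tan}
(\xi,t_k\xi)\in\Lambda_t+\CC\,(0,v_k)\,.
\end{equation}
By Lemma \ref{L:gen} $(i)$ these are $p$ linear conditions on $\xi$. They are independent, because their solutions form a space of dimension $q+1$. So \eqref{e:tan} defines a subbundle $\mathcal N$ of $\Omega\times\CC^{n+1}$, and it suffices to prove that the projection $\mathcal N\to\CC^{n+1}$ is a submersion at each point $(t,\xi)$ with $\xi\notin\CC v_k$. At such a point write
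$$(\xi,t_k\xi)=\sum_{j=1}^rc_jw_j(t)+\beta\,(0,v_k)\,,\qquad J=\{j\neq k:\,c_j\neq0\}\,.$$
As $\xi=\sum c_jv_j$, the set $J$ is nonempty. Eliminating $\xi$ gives
$$\sum_{j\in J}c_j(t_j-t_k)v_j+\beta v_k=0\,,$$
so the points indexed by $J\cup\{k\}$ are linearly dependent. Given $\dot\xi\in\CC^{n+1}$, Lemma \ref{L:gen} $(ii)$ provides numbers $\dot t_j$, $j\in J$, such that
$$(\dot\xi,t_k\dot\xi)-\sum_{j\in J}c_j\dot t_j\,(0,v_j)\in\Lambda_t+\CC\,(0,v_k)\,.$$
Put $\dot t_j=0$ for $j\notin J$, so that in particular $\dot t_k=0$. The last relation is then the linearization of \eqref{e:tan}. Hence $(\dot t,\dot\xi)$ is tangent to $\mathcal N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mt1}] Let $\mu$ be a smooth probability measure with compact support in $\Omega$, regarded as a form of top degree. Define
$$\Theta=\widetilde F_\star(\pi^\star\mu)=\int_\Omega[\widetilde S_t]\,d\mu(t)\,.$$
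The form $\pi^\star\mu$ has compact support, so the first expression and Proposition \ref{P:sub} show that $\Theta$ is a smooth form on $X$. The second expression shows that $\Theta$ is closed, strongly positive, of bidegree $(p,p)$, and cohomologous to each $[\widetilde S_t]$.

Let $H$ be the pull-back to $X$ of the hyperplane class. The classes $H^p$ and $(-E_j)^p$ form a basis of $H^{2p}(X,\mathbb R)$, and $(-E_j)^n=-1$. By Lemma \ref{L:scroll} we have $H^q\cdot\widetilde S_t=p+1$ and $(-E_j)^q\cdot\widetilde S_t=-1$. Therefore
\begin{equation}\label{e:class}
\{\Theta\}=(p+1)H^p+\sum_{j=1}^r(-E_j)^p\,.
\end{equation}

Choose disjoint coordinate balls centered at the points $a_j$, and cut-off functions $\chi_j$ supported in these balls and equal to $1$ near $a_j$. Let $u_j=\chi_j\log|z-a_j|$. With the usual normalization of $d^c$, the form $dd^cu_j$ on $\PP^n\setminus A$ extends to a smooth closed form $\alpha_j$ on $X$ in the class $-E_j$. We still write $\omega$ for its pull-back to $X$. The form $C\omega+\sum\alpha_j$ is K\"ahler on $X$ for large $C$.

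Now let $T$ be a positive closed current of bidimension $(p,p)$ on $\PP^n$. Since the $u_j$ have isolated singularities, the wedge products of $T$ with powers of $dd^cu_j$ and $\omega$ are well defined on $\PP^n$ and have finite mass. Moreover the measure $T\wedge(dd^cu_j)^p$ gives mass $\nu(T,a_j)$ to the point $a_j$ (see \cite{D93} or \cite[Chapter III, Sections 4 and 5]{D12}). Its total mass is zero by Stokes' theorem, so
\begin{equation}\label{e:lel}
\int_{\PP^n\setminus A}T\wedge\alpha_j^p=-\nu(T,a_j)\,.
\end{equation}
The restriction of $T$ to $\PP^n\setminus A=X\setminus\bigcup E_j$ has finite mass with respect to $C\omega+\sum\alpha_j$. By the Skoda--El Mir theorem \cite[Theorem III.2.3]{D12}, its extension by zero is a positive closed current $\widetilde T$ on $X$. Using \eqref{e:class} and \eqref{e:lel} we obtain
$$0\leq\int_X\widetilde T\wedge\Theta=(p+1)\int_X\widetilde T\wedge\omega^p+\sum_{j=1}^r\int_X\widetilde T\wedge\alpha_j^p=(p+1)\|T\|-\sum_{j=1}^r\nu(T,a_j)\,,$$
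which is \eqref{e:main}.
\end{proof}

\subsection{Proof of Theorem \ref{T:mt2}}
Let $0\leq p\leq n$. We say that a finite set $A\subset\PP^n$ has {\em property $(L_p)$} if
$$\sum_{a\in A}\mult_aV\leq(p+1)\deg V$$
for every effective $p$-cycle $V$ on $\PP^n$. It is enough to check this for irreducible $V$. Every finite set has property $(L_0)$. The next lemma comes from \cite[Section 2]{CLO}, and we include its short proof.

\begin{Lemma}\label{L:cone} Let $0<p<n$. If $A$ has property $(L_p)$, then $\Eff_p(X_A)$ is linearly generated. The converse holds if no $p$-plane contains $p+2$ points of $A$.
\end{Lemma}

\begin{proof} Let $h$ be the class of a general $p$-plane and $e_j$ the class of a $p$-plane in $E_j$. A $p$-dimensional subvariety of $E_j$ has class a positive multiple of $e_j$. Any other irreducible $p$-dimensional subvariety of $X_A$ is the proper transform of some $V\subset\PP^n$. Its class is
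$$(\deg V)\Big(h-\sum x_je_j\Big)\,,\qquad x_j=\frac{\mult_{a_j}V}{\deg V}\in[0,1]\,.$$
The vertices of the polytope $\{x\in[0,1]^r:\,\sum x_j\leq p+1\}$ are the indicator vectors of the sets $I$ with $|I|\leq p+1$. The corresponding class $h-\sum_{j\in I}e_j$ is that of the proper transform of a $p$-plane through the points $a_j$, $j\in I$, plus a nonnegative combination of the $e_j$. So $(L_p)$ puts every effective class in the cone spanned by the linear classes. This cone is closed, since there are finitely many linear classes.

Conversely, suppose that no $p$-plane contains $p+2$ points of $A$. Then each linear class $dh-\sum m_je_j$ satisfies $\sum m_j\leq(p+1)d$, and so does every class in the cone that they span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mt2}] By Theorem \ref{T:mt1}, $A$ has property $(L_p)$, and $(i)$ follows from Lemma \ref{L:cone}. For $(ii)$ we use the notation of Subsection \ref{SS:scroll}. The support $|Z|$ has codimension $q$ in $X$, and $\dim\widetilde{\mathcal Y}=r+q$. By Proposition \ref{P:sub}, the algebraic set $\widetilde F^{-1}(|Z|)$ has dimension at most $r=\dim\Omega$. Hence it meets a general fiber of $\pi$ in a finite set, and $\widetilde S_t\cap|Z|$ is finite for general $t\in\Omega$. By Lemma \ref{L:scroll} we can take $S=S_t$.
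\end{proof}

\subsection{Remarks}
None of the bounds in the definition of admissibility can be raised in Theorem \ref{T:mt1}. If an $l$-plane with $l\leq p$ contains $l+2$ points, add $p-l$ general points. We get $p+2$ points on a $p$-plane, and \eqref{e:main} fails. For $l>p$ we recall the example of \cite[Section 3]{CLO}. In an $l$-plane, let $V$ be the $p$-dimensional cone over a rational normal curve of degree $d=l-p+1$. Take $p-1$ general points of its vertex and $2d+1$ general points of $V$. These $2l-p+2$ points are in linearly general position in the $l$-plane, and the multiplicities of $V$ at them add up to $(p+1)d+1$.

Theorem \ref{T:mt1} also gives information on the upper level sets of Lelong numbers. Applied to $p+2$ independent points it yields \cite[Theorem 1.1]{CT}: if $\|T\|=1$, the points where $\nu(T,\cdot)>(p+1)/(p+2)$ lie in a $p$-plane. At lower levels it controls the span of each irreducible component.

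\begin{Proposition}\label{P:span} Let $T$ be a positive closed current of bidimension $(p,p)$ on $\PP^n$ with $\|T\|=1$. Let $C\subset\PP^n$ be an irreducible subvariety whose linear span has dimension $l>p$. If $\nu(T,z)\geq c$ for all $z\in C$, then
$$c\leq\frac{p+1}{2l-p+1}\,.$$
This bound is attained for every odd $p$ and every $l$ with $p<l\leq n$.
\end{Proposition}

\begin{proof} A general set of $2l-p+1$ points of $C$ is in linearly general position in the span of $C$, so it is $p$-admissible in $\PP^n$. The bound follows from Theorem \ref{T:mt1}.

Let $p=2k-1$ and let $C\subset\PP^l\subset\PP^n$ be a rational normal curve of degree $l$. The variety $V$ swept out by the $k$-secant $(k-1)$-planes of $C$ is defined by the maximal minors of a $(k+1)\times(l-k+1)$ Hankel matrix (see \cite[Lecture 9]{H}). It has dimension $p$ and degree $\binom{l-k+1}{k}$. At a point of $C$ this matrix has rank one. So near that point $V$ is defined, in the expected codimension, by the maximal minors of a $k\times(l-k)$ matrix whose entries vanish at the point. Its multiplicity there is thus at least the degree $\binom{l-k}{k-1}$ of the corresponding generic determinantal variety. The current $T=[V]/\deg V$ then has Lelong numbers at least $k/(l-k+1)=(p+1)/(2l-p+1)$ on $C$.
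\end{proof}

\section{Proof of Theorem \ref{T:mt3}}\label{S:vg}

By Lemma \ref{L:cone}, $\rho(n,p)$ is the largest number of very general points of $\PP^n$ with property $(L_p)$. We treat the lower bound first. We will use the following standard specialization principle (compare \cite[Section 2]{CLO}).

\begin{Lemma}\label{L:spec} Let $M_1,\dots,M_r$ be linear subspaces of $\PP^n$. If some $r$-tuple of distinct points in $M_1\times\dots\times M_r$ has property $(L_p)$, then so does a very general one.
\end{Lemma}

\begin{proof} Fix integers $d>0$ and $m_j\geq0$ with $\sum m_j>(p+1)d$. The effective $p$-cycles of degree $d$ form a projective variety, and the condition $\mult_aV\geq m$ is Zariski closed in the pair $(V,a)$. So the tuples $(a_j)$ for which some cycle of degree $d$ has $\mult_{a_j}V\geq m_j$ for all $j$ form a closed subset of $M_1\times\dots\times M_r$. This subset is proper by assumption. There are countably many choices of $d$ and $m_j$, and the lemma follows.
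\end{proof}

Let $0\leq p\leq n$ and fix a decomposition
$$\CC^{n+1}=B\oplus\CC b_0\oplus\dots\oplus\CC b_p\,,\qquad\dim B=n-p\,.$$
By a {\em $p$-fan} in $\PP^n$ we mean a finite set $A$ partitioned into groups $A_0,\dots,A_p$, whose sizes differ by at most one, such that
$$A_k\subset M_k:=\PP(B\oplus\CC b_k)\,.$$
A fan is called very general if its points are very general in the respective subspaces $M_k$. For $1\leq p\leq n$ define integers $R(n,p)$ by
\begin{equation}\label{e:rec}
R(p,p)=p+1\,,\qquad R(n,p)=R(n-1,p)+\left\lfloor\frac{R(n-1,p)}{p}\right\rfloor\ \text{ for }n>p\,.
\end{equation}
If $p\geq2$ then $R(p,p-1)\geq p+1$, so by induction on $n$,
\begin{equation}\label{e:mon}
R(n,p)\leq R(n,p-1)\ \text{ for }n\geq p\geq2\,.
\end{equation}

\begin{Proposition}\label{P:fan} If $1\leq p\leq n$, a very general $p$-fan of $r\leq R(n,p)$ points in $\PP^n$ has property $(L_p)$.
\end{Proposition}

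\begin{proof} We use induction on $n$, for all $p$ simultaneously. If $n=p$, the only irreducible $p$-cycle is $\PP^p$ itself, and the assertion is just $r\leq p+1$.

Let $n>p$ and let $A$ be a very general $p$-fan. Its points lie outside $\PP(B)$. Let $\Pi_k\equiv\PP^{n-1}$ be the hyperplane spanned by $B$ and the vectors $b_i$, $i\neq k$. Then $A\cap\Pi_k=A\setminus A_k$ is a very general $(p-1)$-fan in $\Pi_k$. Its cardinality satisfies
$$r'\leq r-\left\lfloor\frac r{p+1}\right\rfloor\leq R(n-1,p)\,.$$
Indeed, the middle term is nondecreasing in $r$. If $R(n-1,p)=ps+s'$ with $0\leq s'<p$, then $R(n,p)=(p+1)s+s'$, so for $r=R(n,p)$ the middle term equals $R(n-1,p)$.

We claim that $A\setminus A_k$ has both properties $(L_{p-1})$ and $(L_p)$ in $\Pi_k$. The first is automatic if $p=1$. If $p\geq2$ it follows from \eqref{e:mon} and the induction hypothesis.

For the second, write $B=B'\oplus\CC b$. The subspace $B'$ and the $p+1$ vectors $b$ and $b_i$, $i\neq k$, give a decomposition which defines $p$-fans in $\Pi_k$. The groups of such a fan lie in the subspaces
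$$\PP(B'\oplus\CC b_i)\subset M_i\ \ (i\neq k)\qquad\text{and}\qquad\PP(B'\oplus\CC b)=\PP(B)\subset\bigcap_iM_i\,.$$
Start with the $p$ groups $A_i$, $i\neq k$, and a new empty group. Transfer points one at a time, always from a largest old group to the new group, and stop as soon as all $p+1$ sizes differ by at most one. By the induction hypothesis, a very general $p$-fan in $\Pi_k$ with these sizes has property $(L_p)$. By the inclusions above, it is a tuple of distinct points in $\prod_{i\neq k}M_i^{|A_i|}$, since each transferred point still lies in its original subspace $M_i$. Lemma \ref{L:spec} now shows that $A\setminus A_k$ has property $(L_p)$. This proves the claim.

Let $V\subset\PP^n$ be irreducible of dimension $p$. If $V\subset\Pi_k$ for some $k$, then $V$ misses $A_k$, and the desired inequality follows from property $(L_p)$ of $A\setminus A_k$. Otherwise, for each $k$, the intersection $V\cdot\Pi_k$ is an effective $(p-1)$-cycle in $\Pi_k$ of degree $\deg V$. Its multiplicity at any $a\in\Pi_k$ is at least $\mult_aV$. Property $(L_{p-1})$ gives
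$$\sum_{a\in A\setminus A_k}\mult_aV\leq p\deg V\,,\qquad 0\leq k\leq p\,.$$
Each point of $A$ appears in exactly $p$ of these $p+1$ inequalities. Adding them, we obtain $\sum_{a\in A}\mult_aV\leq(p+1)\deg V$.
\end{proof}

The upper bound comes from the dimension count familiar from the theory of Seshadri constants, applied once in each dimension. It is valid for all configurations.

\begin{Proposition}\label{P:count} Let $A$ be any set of $r$ points of $\PP^n$ and let $0<\theta<r^{1/n}$. For each $k$ with $1\leq k\leq n$ there is an irreducible variety $V\subset\PP^n$ of dimension $k$ such that
$$\sum_{a\in A}\mult_aV>\theta^k\deg V\,.$$
\end{Proposition}

\begin{proof} For $k=n$ take $V=\PP^n$. Suppose that $V$ is as stated for some $k\geq2$, and put $d=\deg V$ and $m=\sum_{a\in A}\mult_aV$. Since $m>\theta^kd$, we can choose $\varepsilon$ with
$$\theta^{k-1}d/m<\varepsilon<(d/m)^{1/k}\,.$$
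The forms of degree $s$, taken modulo those vanishing on $V$, form a space of dimension $ds^k/k!+O(s^{k-1})$. Let $\mathfrak m_a$ be the maximal ideal of $\mathcal O_{V,a}$. By the Hilbert--Samuel formula, requiring the germ of a form to lie in $\mathfrak m_a^{\lceil\varepsilon s\rceil}$ for all $a\in A\cap V$ imposes at most $m(\varepsilon s)^k/k!+O(s^{k-1})$ linear conditions. So for large $s$ some form $G$ satisfies these conditions and does not vanish identically on $V$.

The effective $(k-1)$-cycle $Z$ cut out by $G$ on $V$ has degree $sd$. Near $a\in A\cap V$, the function $G\vert_V$ is the restriction of a holomorphic function vanishing at $a$ to order at least $\varepsilon s$. Hence $\mult_aZ\geq\varepsilon s\mult_aV$ by \cite[Corollary 5.10]{D93}. Therefore
$$\sum_{a\in A}\mult_aZ\geq\varepsilon sm>\theta^{k-1}\deg Z\,,$$
and some irreducible component of $Z$ satisfies the same strict inequality.
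\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mt3}] By Proposition \ref{P:fan} and Lemma \ref{L:spec}, applied with all the subspaces equal to $\PP^n$, we have $\rho(n,p)\geq R(n,p)$. Since $\lfloor x/p\rfloor\geq(x-p+1)/p$ for integers $x$, the recursion \eqref{e:rec} yields
$$R(n,p)-(p-1)\geq\left(1+\frac1p\right)\big(R(n-1,p)-(p-1)\big)\,.$$
As $R(p,p)-(p-1)=2$, the lower bound follows. If $r>(p+1)^{n/p}$, Proposition \ref{P:count} with $\theta=(p+1)^{1/p}$ and $k=p$ shows that no set of $r$ points has property $(L_p)$. This gives the upper bound.
\end{proof}

\medskip

Our last observation concerns finite generation. The cone of divisors on $X_A$ is known not to be rational polyhedral for many very general points. In \cite{CLO} this was extended to codimension two, assuming the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. Proposition \ref{P:count} gives the statement in every dimension, when it is combined with the following theorem from the recent preprints \cite{OA1,OA2}, which are used nowhere else in this paper:

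\smallskip

$(\ast)$ {\em For each $n\geq2$ there is $r_0$ such that, if $A\subset\PP^n$ consists of $r\geq r_0$ very general points, the class $H-r^{-1/n}\sum E_j$ is nef on $X_A$.}

\begin{Proposition}\label{P:fg} Assume $(\ast)$ and let $0<p<n$. If $A$ is a sufficiently large set of very general points of $\PP^n$, then $\Eff_p(X_A)$ is not rational polyhedral.
\end{Proposition}

\begin{proof} Suppose first that $r=|A|\geq r_0$ is prime. In the notation of Lemma \ref{L:cone}, intersecting with the $p$-th power of the nef class in $(\ast)$ shows that $\sum x_j\leq r^{p/n}$ whenever $h-\sum x_je_j\in\Eff_p(X_A)$. By Proposition \ref{P:count}, the supremum of $\sum x_j$ over these classes equals $r^{p/n}$. This number is irrational, so the cone is not rational polyhedral. If $A'\supset A$ and $\Eff_p(X_{A'})$ were rational polyhedral, then so would be its push-forward to $X_A$. That push-forward would be closed and would contain all effective classes, so it would equal $\Eff_p(X_A)$, a contradiction.
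\end{proof}

\begin{thebibliography}{XXXXX}

\bibitem[BU]{BU} G. Bini and L. Ugaglia, {\em Cones of cycles on blowups of $(\PP^1)^n$}, arXiv:2405.11638.

\bibitem[CT]{CT} D. Coman and T. T. Truong, {\em Geometric properties of upper level sets of Lelong numbers on projective spaces}, Math. Ann. {\bf 361} (2015), 981--994. (Numbering as in the arXiv version of May 2013.)

\bibitem[CLO]{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, {\em Effective cones of cycles on blow-ups of projective space}, Algebra Number Theory {\bf 10} (2016), 1983--2014. (Numbering as in arXiv:1603.04808.)

\bibitem[D93]{D93} J. P. Demailly, {\em Monge-Amp\`ere operators, Lelong numbers and intersection theory}, in {\em Complex analysis and geometry}, Plenum, New York, 1993, 115--193.

\bibitem[D12]{D12} J. P. Demailly, {\em Complex analytic and differential geometry}, online book, 2012.

\bibitem[EH]{EH87} D. Eisenbud and J. Harris, {\em On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. {\bf 46}, Part 1, Amer. Math. Soc., Providence, RI, 1987, 3--13.

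\bibitem[FL]{FL} M. Fulger and B. Lehmann, {\em Positive cones of dual cycle classes}, Algebr. Geom. {\bf 4} (2017), 1--28.

\bibitem[GoL]{GoL} B. Gould and Y. Liu, {\em Cones of effective cycles on blow ups of projective spaces along rational curves}, arXiv:2308.13964.

\bibitem[G]{G99} M. Green, {\em The Eisenbud-Koh-Stillman conjecture on linear syzygies}, Invent. Math. {\bf 136} (1999), 411--418.

\bibitem[GL]{GL88} M. Green and R. Lazarsfeld, {\em Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. {\bf 67} (1988), 301--314.

\bibitem[H]{H} J. Harris, {\em Algebraic geometry: a first course}, Graduate Texts in Mathematics {\bf 133}, Springer, New York, 1992.

\bibitem[K]{K} J. Kopper, {\em Effective cycles on blow-ups of Grassmannians}, arXiv:1612.01906.

\bibitem[Me]{Me98} M. Meo, {\em In\'egalit\'es d'auto-intersection pour les courants positifs ferm\'es d\'efinis dans les vari\'et\'es projectives}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 26} (1998), 161--184.

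\bibitem[O1]{OA1} OpenAI, {\em Nagata's conjecture for plane curves}, preprint, September 2026.

\bibitem[O2]{OA2} OpenAI, {\em Maximal multipoint Seshadri constants in higher dimensions}, preprint, October 2026. See also the exposition in arXiv:2612.12634.

\bibitem[PP]{PP} N. Pintye and A. Prendergast-Smith, {\em Effective cycles on some linear blowups of projective spaces}, arXiv:1812.08476.

\end{thebibliography}
\end{document}
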